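# Space-Time Noncommutativity from Particles in External Fields

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We find all gauge conditions for a relativistic particle, in an arbitrary gravitational and electromagnetic background, for which the Dirac brackets of the time with the space-time coordinates are independent of the momenta. In three or more space-time dimensions such a gauge exists locally if and only if these brackets are proportional to a conformal Killing vector obeying three explicit integrability conditions. The gauge is then unique. For constant noncommutativity $\theta^{0i}$ in flat space-time, the criterion is that the field be invariant under translations along $\theta^{0i}$. We give the map to the standard gauge for all such fields, and show that for every other field the construction fails at second or third order in $\theta$. In two dimensions there is no local obstruction, and for small $\theta$ we obtain a global gauge in any bounded electric field with bounded gradient.

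## 1 Introduction

Noncommuting space and time coordinates have mostly been studied in field theory [1], but their simplest realization is in particle mechanics. The action of a relativistic particle does not single out a parameter $\tau$ on the world line. Pinzul and Stern [2] observed that if $\tau$ is fixed by

$$x^0+\theta^{0i}p_i=\tau \tag{1.1}$$

instead of $x^0=\tau$, a free particle acquires the Dirac brackets

$$\{x^0,x^i\}_{DB}=\theta^{0i}, \tag{1.2}$$

with no change in its physics. They extended this to a constant electromagnetic field, and found that in a general field (1.1) gives a momentum dependent bracket. Banerjee, Chakraborty and Gangopadhyay [3] identified the map between the two gauges as a gauge transformation, and obtained (1.2) in an arbitrary field to first order in $\theta$. Stern [4] found an exact angular analogue of (1.2) on stationary axisymmetric space-times, using the conserved angular momentum. Related constructions appear in [5],[6],[7]. These works treat particular gauges or backgrounds. To our knowledge it has remained open whether some better gauge would give (1.2) exactly in an arbitrary field.

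In this note we solve the inverse problem. Given a background in $d+1$ dimensions, a function $t(x)$ and a vector field $\xi$, we decide whether any gauge has

$$\{t,x^\mu\}_{DB}=\xi^\mu(x). \tag{1.3}$$

No ansatz is made for the gauge condition, and no conservation law is assumed. In section 2 we reduce the problem to a first order equation and solve it for the free particle. In section 3 we obtain necessary and sufficient conditions in an arbitrary background for $d\ge2$. This is the main result. It implies, for example, that the $\kappa$-Minkowski relations are not a gauge choice in any electromagnetic field in flat space-time. Section 4 treats constant noncommutativity. There we show that (1.2) is attainable exactly when $\theta^{0i}\partial_iF_{\mu\nu}=0$, and that the first order result of [3] cannot be improved if the magnetic field varies along $\theta^{0i}$.

The obstruction comes from the momenta transverse to $\xi$ and from the shape of the mass shell. It disappears for $d=1$, and it is weaker for a nonrelativistic particle. Both cases are treated in section 5. Throughout, the particle is spinless, all fields are smooth, and $x^\mu$ are the coordinates that appear in the usual action. Models which alter the action or the symplectic structure, such as [8], are outside our scope.

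## 2 Free Particle

For the action $S_0=-m\int d\tau\sqrt{-\dot x^2}$, with $\eta={\rm diag}(-1,1,\dots,1)$, the variables $x^\mu$ and $p_\mu$ are canonically conjugate and obey the constraint

$$\phi_1=p^2+m^2\approx0. \tag{2.1}$$

We write $\mathcal DA=\frac12\{A,\phi_1\}$ for the derivative along the gauge orbits, so that $\mathcal Dx^\mu=p^\mu$. The massless constraint, with $p\neq0$, is allowed in sections 2 and 3.

By a gauge we mean a constraint $\phi_2=\chi(x,p)-\tau$, where $\chi$ is smooth on an open piece of the mass shell and $\mathcal D\chi\ne0$. Any second class gauge condition with $\partial\phi_2/\partial\tau\neq0$ can be put in this form locally. The Dirac brackets [9],

$$\{A,B\}_{DB}=\{A,B\}+\frac{\{A,\phi_1\}\{\phi_2,B\}-\{A,\phi_2\}\{\phi_1,B\}}{\{\phi_1,\phi_2\}}, \tag{2.2}$$

depend only on the constraint surface. For the coordinates they are

$$\{x^\mu,x^\nu\}_{DB}=\frac{p^\mu\chi^\nu-p^\nu\chi^\mu}{\mathcal D\chi},\qquad \chi^\mu=\frac{\partial\chi}{\partial p_\mu}. \tag{2.3}$$

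The exterior product of this bivector with $p$ vanishes. The momenta in an open piece of the mass shell span all directions, so for $d\ge2$ the full matrix (2.3) cannot be a nonzero function of $x$ alone. (For constant spatial brackets this was noted in [6].) That is why (1.3) prescribes a single row of it.

Suppose that (1.3) holds. Antisymmetry gives $\xi^\mu\partial_\mu t=0$. Fix a point $x_*$ where $\xi\ne0$, and hence $dt\ne0$. Over $x_*$ the momenta with

$$\mathcal Dt\ne0,\qquad \xi\cdot p\ne0 \tag{2.4}$$

are dense, and we work near one of them. Then $p$ is not parallel to $\xi$, because $\xi$ annihilates $t$ and $p$ does not. From (1.3) and (2.3),

$$(\mathcal Dt)\,\chi^\mu=(\chi^\nu\partial_\nu t)\,p^\mu+(\mathcal D\chi)\,\xi^\mu .$$

A variation along the mass shell at fixed $x$ has $p\cdot\delta p=0$, and so $\delta\chi=(\mathcal D\chi/\mathcal Dt)\,\xi\cdot\delta p$. Thus $\chi$ depends on the momenta only through $\xi\cdot p$, with nonzero derivative. The gauge condition can therefore be rewritten as

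$$\xi\cdot p=k(x,\tau),\qquad \partial_\tau k\ne0. \tag{2.5}$$

For a constraint of this form, (2.3) gives $\{t,x^\mu\}_{DB}=\xi^\mu\,\mathcal Dt/\mathcal D(\xi\cdot p-k)$. Hence (1.3) is equivalent to (2.5) together with

$$\mathcal D(\xi\cdot p-k-t)=0\qquad\text{when}\quad\phi_1=0,\quad \xi\cdot p=k, \tag{2.6}$$

where $\tau$ is held fixed. The pair of constraints is then automatically second class wherever $\mathcal Dt\neq0$. The remaining coordinate brackets are

$$\{x^\mu,x^\nu\}_{DB}=\frac{p^\mu\xi^\nu-p^\nu\xi^\mu}{\mathcal Dt}. \tag{2.7}$$

So far we have used only $\{x^\mu,x^\nu\}=0$, $\{x^\mu,p_\nu\}=\delta^\mu_\nu$ and $\mathcal Dx^\mu=\frac12\partial\phi_1/\partial p_\mu$. The reduction therefore also holds with interactions.

Equation (2.6) is weaker than a conservation law, since it is imposed on only one section of the mass shell. To solve it we need the following algebraic fact.

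*Let $d\ge2$ and $k\ne0$. Let $\Gamma$ be the set $p^2+m^2=0$, $\xi\cdot p=k$, and let $\bar p\in\Gamma$ not be parallel to $\xi$. If a polynomial $Q(p)$ of degree at most two vanishes on $\Gamma$ near $\bar p$, then for some $\sigma$, $w$ and $c_0$,*

$$Q=\sigma\,(p^2+m^2)+(\xi\cdot p-k)(w\cdot p+c_0). \tag{2.8}$$

To prove it, restrict to the hyperplane $p=\bar p+z$, $\xi\cdot z=0$. There $\Gamma$ is the hypersurface $z^2+2\bar p\cdot z=0$, which is smooth at $z=0$. The linear part of $Q$ vanishes on its tangent space, and so equals $2\sigma\,\bar p\cdot z$ for some $\sigma$. Then $R=Q-\sigma(p^2+m^2)$ is a homogeneous quadratic form in $z$ which vanishes on $\Gamma$ near $z=0$.

The tangent space has dimension $d-1\ge1$ and is spacelike. Indeed it is orthogonal to $\bar p$, and when $\bar p$ is null it does not contain $\bar p$, because $k\neq0$. So $\Gamma$ has points arbitrarily near $z=0$ with $z^2\ne0$. At such a point the ray through $z$ is transverse to $\Gamma$, since the derivative of $s^2z^2+2s\,\bar p\cdot z$ at $s=1$ is $z^2$. The rays through neighbouring points of $\Gamma$ thus fill an open set, on which $R=0$. Hence $R$ vanishes on the whole hyperplane and is divisible by $\xi\cdot p-k$, which gives (2.8).

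Now take the free particle with $d\geq2$ and $t=x^0$, so that $\xi^0=0$. The left side of (2.6) is $\partial_\mu\xi_\nu\,p^\mu p^\nu-p^\mu\partial_\mu(k+x^0)$. Comparing its quadratic part with (2.8) gives

$$\partial_{(\mu}\xi_{\nu)}=\sigma\eta_{\mu\nu}+\xi_{(\mu}w_{\nu)}. \tag{2.9}$$

The $00$ component forces $\sigma=0$, and then $w$ is fixed by $\xi$ and is independent of $\tau$. The lower order terms give $c_0=0$ and $dk=kw-dx^0$, where $d$ acts at fixed $\tau$. Applying $d$ again, $k\,dw=dx^0\wedge w$. Since $k$ varies with $\tau$, both sides vanish, and $w=d\ln\lambda(x^0)$. By (2.9), $\zeta=\xi/\lambda$ is a Killing vector with $\zeta^0=0$. The complete list of brackets and gauges is therefore

$$\{x^0,x^i\}_{DB}=\lambda(x^0)\,(a^i+\omega^{ij}x^j),\qquad \zeta\cdot p+\int\frac{dx^0}{\lambda}=\tau, \tag{2.10}$$

with constants $a^i$ and $\omega^{ij}=-\omega^{ji}$. It includes (1.1) and the flat space version of the angular gauge of [4].

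## 3 Arbitrary Gravitational and Electromagnetic Fields

We next consider

$$S=-m\int d\tau\sqrt{-g_{\mu\nu}\dot x^\mu\dot x^\nu}-\int d\tau\,A_\mu\dot x^\mu . \tag{3.1}$$

A scalar coupling, which makes the mass a positive function of $x$, is included by a conformal rescaling of $g$. In terms of the kinetic momenta, $\phi_1=g^{\mu\nu}p_\mu p_\nu+m^2$ and $\{p_\mu,p_\nu\}=-F_{\mu\nu}$. We take $d\ge2$. The function $t$ is arbitrary, and $\xi$ may be spacelike, timelike or null. We write $\xi^\flat=\xi_\mu dx^\mu$ and $\iota_\xi F=\xi^\mu F_{\mu\nu}dx^\nu$.

The left side of (2.6) is now

$$\nabla_\mu\xi_\nu\,p^\mu p^\nu-(b_\mu+\partial_\mu k)\,p^\mu,\qquad b=\iota_\xi F+dt. \tag{3.2}$$

Apply (2.8) at each $x$ and $\tau$. The constant term gives $c_0=m^2\sigma/k$, and the quadratic and linear terms give

$$\nabla_{(\mu}\xi_{\nu)}=\sigma g_{\mu\nu}+\xi_{(\mu}w_{\nu)}, \tag{3.3}$$

$$dk=kw-b-\frac ck,\qquad c=m^2\sigma\,\xi^\flat. \tag{3.4}$$

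Conversely, (3.3) and (3.4) imply (2.6).

The tensor $\xi_{(\mu}w_{\nu)}$ has rank at most two and vanishes only for $w=0$, while $g$ has rank at least three. So (3.3) determines $\sigma$ and $w$ uniquely. They are smooth and independent of $\tau$. Taking the exterior derivative of (3.4), and using (3.4) to eliminate $dk$, we get

$$k\,dw-(db-w\wedge b)-\frac{dc-2w\wedge c}{k}-\frac{b\wedge c}{k^2}=0. \tag{3.5}$$

At each $x$, the value of $k$ runs over an interval as $\tau$ varies. The four coefficients in (3.5) must therefore vanish separately.

From the first, $w=d\ln\lambda$ locally, with $\lambda>0$. Setting $\xi=\lambda\zeta$ and $\psi=\sigma/\lambda$ turns (3.3) into the conformal Killing equation

$$\nabla_{(\mu}\zeta_{\nu)}=\psi\,g_{\mu\nu}. \tag{3.6}$$

In terms of the one-forms

$$B=\frac b\lambda=\iota_\zeta F+\frac{dt}\lambda,\qquad C=\frac c{\lambda^2}=m^2\psi\,\zeta^\flat, \tag{3.7}$$

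the other three conditions are

$$dB=0,\qquad dC=0,\qquad B\wedge C=0. \tag{3.8}$$

With $J=k/\lambda$, the gauge condition and equation (3.4) become

$$\zeta\cdot p=J(x,\tau),\qquad dJ=-B-\frac CJ. \tag{3.9}$$

These conditions are also sufficient. Equations (3.8) are the Frobenius conditions for the second equation in (3.9). It then has exactly one local solution for each nonzero value of $J(x_*)$, and we may use this value as $\tau$. The function $k=\lambda J$ has $\partial_\tau k\neq0$ near $x_*$, and (3.3) and (3.4) hold. We have thus proved the following.

*Let $d\ge2$, let $\xi^\mu\partial_\mu t=0$, and let $\xi$ and $dt$ be nonzero at $x_*$. A gauge with $\{t,x^\mu\}_{DB}=\xi^\mu(x)$ exists on some open piece of the mass shell over $x_*$ if and only if, near $x_*$, $\xi=\lambda\zeta$ with $\lambda>0$, $\zeta$ is a conformal Killing vector, and (3.8) holds. Near any point satisfying (2.4) the gauge is given by (3.9), and it is unique up to a relabelling of $\tau$.*

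In particular, a metric without local conformal Killing vectors admits no such gauge, whatever the time function and the electromagnetic field. We now describe the solutions.

First let $C=0$, so that either $\zeta$ is a Killing vector or the particle is massless. The only remaining condition is

$$\mathcal L_\zeta F=dt\wedge d(1/\lambda), \tag{3.10}$$

and the gauge is $\zeta\cdot p+f=\tau$, with $df=B$.

For given $\zeta$, a suitable $\lambda$ exists locally if and only if $dt\wedge\mathcal L_\zeta F=0$. This says that the magnetic field on the surfaces of constant $t$ is invariant. Necessity is clear from (3.10). For sufficiency, write $\mathcal L_\zeta F=dt\wedge\gamma$. Since this form is closed, $\gamma$ is closed on each surface, and we take $1/\lambda$ to be a positive potential for it.

If $\xi$ is itself a Killing vector, then $\sigma=w=0$ and we may set $\lambda=1$. The criterion becomes $\mathcal L_\xi F=0$, and the gauge is $t+N=\tau$, with $N$ the usual Noether charge of $\xi$. The exact gauges found in [2] and [4] are of this type.

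Next let $C\ne0$, with $\zeta$ not null. Since $\iota_\zeta B=0$, the condition $B\wedge C=0$ forces $B=0$. From $dC=0$, the vector $\zeta$ is hypersurface orthogonal. Its flow is conformal, and so preserves the orthogonal hypersurfaces. Hence there are coordinates in which $\zeta=\partial_y$ and $g=\Omega\,(\epsilon\,dy^2+h_{ab}(z)dz^adz^b)$, with $\epsilon=\pm1$. Then $C=\frac12\epsilon m^2\,\partial_y\Omega\,dy$, which is closed exactly when $\Omega$ separates. The solution is

$$g=\big(U(y)+W(z)\big)\big(\epsilon\,dy^2+h_{ab}(z)dz^adz^b\big),\qquad \iota_\zeta F=-\frac{dt}{\lambda},\qquad p_y^2+\epsilon m^2U(y)=\tau. \tag{3.11}$$

An example is $F=dt\wedge dy$, with $t=t(z)$ and $\lambda=1$. This gauge does not come from an isometry. The quantity set equal to $\tau$ is the separation constant of the geodesic problem, which the electromagnetic force turns into a clock.

Finally, take Minkowski space with $t=x^0$ and any $F$. As in (2.9), $\sigma=0$. All possible brackets are therefore

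$$\{x^0,x^i\}_{DB}=\lambda(x)\,(a^i+\omega^{ij}x^j), \tag{3.12}$$

with $\lambda$ subject to (3.10). The $\kappa$-Minkowski relations [10], $\{x^0,x^i\}=x^i/\kappa$, are not among them. They would require $\delta_{ij}/\kappa=\xi_{(i}w_{j)}$, which fails on contraction with a spatial vector orthogonal to $\xi$. The angular relations [11], $\{x^0,x^i\}=\omega^{ij}x^j$, are a gauge choice precisely when $F$ is invariant under the rotation generated by $\omega$.

## 4 Constant Noncommutativity

We now specialize to (1.2) in flat space-time, with $m>0$ and $d\ge2$. Choose axes so that $\theta^{0i}=\theta\,\delta^i_1$, and let the index $a$ run over $2,\dots,d$. Here $\xi=\theta\,\partial_1$ is a Killing vector, so section 3 gives the following.

*For $\theta\neq0$, the brackets (1.2) are a gauge choice if and only if $\partial_1F_{\mu\nu}=0$.*

A plane wave of any profile is thus allowed, provided $\theta^{0i}$ is transverse to its direction of propagation. A Coulomb field is excluded for every direction of $\theta^{0i}$.

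When the criterion fails, we can ask how well (1.2) can be approximated. Use $(x^\mu,p_i)$ as coordinates on the positive energy mass shell, and set

$$D=\frac{\mathcal D}{p^0}=v^\mu\partial_\mu-F_{i\mu}v^\mu\frac{\partial}{\partial p_i},\qquad v^\mu=\frac{p^\mu}{p^0}. \tag{4.1}$$

Then (2.3) reads

$$\{x^0,x^i\}_{DB}=\frac{1}{D\chi}\,\frac{\partial\chi}{\partial p_i}. \tag{4.2}$$

For $\chi=x^0+\theta\chi_1+\theta^2\chi_2+\cdots$, equation (1.2) holds through order $\theta^r$ if and only if

$$\frac{\partial\chi_n}{\partial p_i}=\delta^i_1\,D\chi_{n-1},\qquad n=1,\dots,r,\qquad \chi_0=x^0. \tag{4.3}$$

Solving the $n$th equation requires $D\chi_{n-1}$ to be independent of $p_a$.

We use the fact that if $e_iv^i$ is independent of $p_a$ at a fixed $p_1\ne0$, with coefficients $e_i$ independent of $p_a$, then $e_i=0$. Indeed, $e_ip_i$ is then a constant multiple of $\sqrt{m^2+p_1^2+p_ap_a}$. The square root is not affine in $p_a$, so the multiple is zero, and hence $e_a=0$ and $e_1p_1=0$.

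The first equation always has the solution $\chi_1=p_1+f_1(x)$, in agreement with [3]. Then

$$D\chi_1=\beta_\mu v^\mu,\qquad \beta_\mu=\partial_\mu f_1-F_{1\mu}.$$

The second equation thus requires $\beta_i=0$. By the Bianchi identity, $f_1$ can be chosen locally to achieve this exactly when $\partial_1F_{ij}=0$. In that case $\chi_2=\beta_0p_1+f_2(x)$, and

$$D\chi_2=v^\mu\big(p_1\partial_\mu\beta_0+\partial_\mu f_2-\beta_0F_{1\mu}\big).$$

The third equation requires the spatial components in the parentheses to vanish for a range of $p_1$, so $\partial_i\beta_0=0$. Then $\beta=\beta_0(x^0)dx^0$ is closed, which means $\partial_1F_{\mu\nu}=0$. There are thus only three possibilities.

*If $\partial_1F_{ij}\ne0$, then (1.2) can be attained through order $\theta$ and no further. If $\partial_1F_{ij}=0$ but $\partial_1F_{0i}\neq0$, it can be attained through order $\theta^2$ and no further. Otherwise it can be attained exactly.*

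In the last case the algebraic map of [2] has a simple extension. Since $\iota_{\partial_1}F$ is closed, it equals $-dA_1$ for a function $A_1$ independent of $x^1$. The closed form $F-dA_1\wedge dx^1$ involves only the other coordinates. So there is a potential with $\partial_1A_\mu=0$. The canonical momenta are $\pi_\mu=p_\mu-A_\mu$, and $\pi_1$ is conserved. The gauge condition and the constraint are

$$x^0+\theta\pi_1=\tau,\qquad -\pi_0=h(x^0,x^a,\pi_i)=\sqrt{(\pi_i+A_i)^2+m^2}+A_0. \tag{4.4}$$

This gauge is global, because a world line extending over all $x^0$ meets each value of $\tau$ exactly once. Define

$$q^1=x^1-\theta h,\qquad q^a=x^a,\qquad H(\tau)=h(\tau-\theta\pi_1,q^a,\pi_i). \tag{4.5}$$

On the constraint surface,

$$\pi_i\,dx^i-h\,dx^0=\pi_i\,dq^i-H\,d\tau+d(\theta\pi_1H). \tag{4.6}$$

So $q^i$ and $\pi_i$ have the canonical Dirac brackets of the standard gauge, and $H$ generates evolution in $\tau$. The inverse map is

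$$x^0=\tau-\theta\pi_1,\qquad x^1=q^1+\theta H,\qquad x^a=q^a. \tag{4.7}$$

A Hamiltonian with the shifted time argument in (4.5) also occurs in the deformed models of [8]. For a static potential, $H=h$.

For a time dependent potential the two Hamiltonians differ, but the quantum theories are still unitarily equivalent. Assume that the standard gauge has a unitary propagator commuting with $\hat\pi_1$, and let $U_{\pi_1}(t,t')$ be its component at fixed $\pi_1$. The propagator of $\hat H$ is

$$U_{\pi_1}(\tau-\theta\pi_1,\tau'-\theta\pi_1)=W_{\pi_1}(\tau)\,U_{\pi_1}(\tau,\tau')\,W_{\pi_1}(\tau')^{-1},\qquad W_{\pi_1}(\tau)=U_{\pi_1}(\tau-\theta\pi_1,\tau), \tag{4.8}$$

by the composition law. The direct integral of $W_{\pi_1}(\tau)$ over $\pi_1$ is the required unitary map. Since $\hat H$ commutes with $\hat\pi_1$, the operators (4.7) obey $[\hat x^0,\hat x^i]=i\theta^{0i}$ wherever the commutator is defined.

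## 5 Other Systems

### 5.1 Two Space-Time Dimensions

For $d=1$, use coordinates $(t,y,p)$ on the mass shell where $\mathcal Dt\neq0$, with $p=p_y$, and let $D=\mathcal D/\mathcal Dt$. As in (4.2), the requirement $\{t,y\}_{DB}=\xi(t,y)$ is the single equation

$$Y\chi=0,\qquad Y=\partial_p-\xi D. \tag{5.1}$$

The vector fields $Y$ and $D$ are linearly independent, so $Y$ has local first integrals with $D\chi\ne0$. Thus *in two dimensions every Poisson bracket of the coordinates is locally a gauge choice, in every background.*

For the free massive particle, the $\kappa$-Minkowski bracket $\xi=y/\kappa$, $\kappa>0$, is realized by

$$\chi=t+y\,G(p),\qquad G(p)=\frac1\kappa\,e^{\sqrt{p^2+m^2}/\kappa}\int_0^pdp'\,e^{-\sqrt{p'^2+m^2}/\kappa}. \tag{5.2}$$

With $v=p/\sqrt{p^2+m^2}$, one has $dG/dp=(1+vG)/\kappa$, which is (5.1). Moreover $D\chi=1+vG\ge1$, so the gauge is global.

Now take constant $\xi=\theta$, $m>0$, and an arbitrary electric field $F_{01}=E(t,y)$ in flat space-time, so that $D=\partial_t+v\partial_y+E\partial_p$. We show that *a global gauge with $\{t,y\}_{DB}=\theta$ exists whenever*

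$$\delta=\sup|\theta E|<1,\qquad \gamma=\frac{m\theta^2\sup|\partial_yE|}{(1-\delta)^2}<\frac12. \tag{5.3}$$

The components of $Y$ are bounded, and $Yp=1-\theta E\ge1-\delta$. So each integral curve of $Y$ is complete and crosses $p=0$ once, transversally. Define $\chi$ to be the value of $t$ at the crossing. This is a smooth solution of (5.1) on the whole mass shell, and it remains to bound $u=D\chi$.

Let $v'=dv/dp$. From $[Y,D]=v'\partial_y$ and $[Y,\partial_y]=\theta\,(\partial_yE)\,\partial_p$, together with $\partial_p\chi=\theta u$, we get

$$Yu=v'\,\partial_y\chi,\qquad Y(\partial_y\chi)=\theta^2(\partial_yE)\,u. \tag{5.4}$$

At $p=0$ we have $\partial_y\chi=0$ and $u=1+\theta Eu$, so $u$ takes the value $u_0=1/(1-\theta E)$. Let $s$ be the parameter along an integral curve, with $s=0$ at the crossing. Then

$$u(s)-u_0=\theta^2\int_0^sds_1\,v'\big(p(s_1)\big)\int_0^{s_1}ds_2\,(u\,\partial_yE)(s_2). \tag{5.5}$$

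Now $|s_1|\le|p|/(1-\delta)$, $|ds_1|\le|dp|/(1-\delta)$, and $\int_0^\infty p\,v'\,dp=m$. It follows that $|u-u_0|\le\gamma\max|u|$ on any finite segment starting at $s=0$. Hence $\max|u|\le u_0/(1-\gamma)$, and

$$\frac{1-2\gamma}{(1-\gamma)(1+\delta)}\le D\chi\le\frac1{(1-\gamma)(1-\delta)}. \tag{5.6}$$

World lines extend over all $t$ because $E$ is bounded. By (5.6), each of them meets each surface $\chi=\tau$ exactly once, as claimed.

### 5.2 Conservative System

In [2] a nonrelativistic particle in a potential was made noncommutative by a change of variables. If it is written in parametrized form, with

$$\phi_1=2mp_0+p_ip_i+2mV(x), \tag{5.7}$$

we can ask when (1.2) is a gauge choice for it. The reduction in section 2 applies, and (2.6) becomes

$$\partial_0k+\frac{p_i}m\,\partial_ik+\theta\,\partial_1V+1=0\qquad\text{at}\quad p_1=\frac k\theta . \tag{5.8}$$

This must hold for a range of $p_a$, and so

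$$\partial_ak=0,\qquad \partial_0k+\frac{k\,\partial_1k}{m\theta}=-1-\theta\,\partial_1V. \tag{5.9}$$

Hence $\partial_a\partial_1V=0$. Conversely, if this holds, the method of characteristics solves (5.9) locally with $k=\tau$ at a fixed initial time, and then $\partial_\tau k\ne0$ nearby. Therefore *the brackets (1.2) are locally a gauge choice if and only if $V=V_1(x^0,x^1)+V_2(x^0,x^a)$.*

For $V_1=\frac12m\omega^2(x^1)^2$, one checks from (4.2) that an exact gauge in the region $1+\theta m\omega^2x^1>0$ is

$$x^0+\frac1\omega\arctan\frac{\theta\omega\,p_1}{1+\theta m\omega^2x^1}=\tau. \tag{5.10}$$

For the relativistic particle with $A_0=V$ and $d\ge2$, section 4 demands in addition that $V_1$ be affine in $x^1$. The oscillator thus admits constant space-time noncommutativity as a gauge choice in the nonrelativistic theory, but not in the relativistic one.

## REFERENCES

[1] S. Doplicher, K. Fredenhagen and J. E. Roberts, Commun. Math. Phys. **172**, 187 (1995).

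[2] A. Pinzul and A. Stern, Phys. Lett. B **593**, 279 (2004), hep-th/0402220.

[3] R. Banerjee, B. Chakraborty and S. Gangopadhyay, J. Phys. A **38**, 957 (2005), hep-th/0405178.

[4] A. Stern, "Relativistic particles on quantum space-time," arXiv:1011.1287.

[5] R. P. Malik, Int. J. Mod. Phys. A **22**, 1053 (2007), hep-th/0505051.

[6] S. Gangopadhyay, J. Math. Phys. **48**, 052302 (2007), hep-th/0703174.

[7] F. Girelli, T. Konopka, J. Kowalski-Glikman and E. R. Livine, Phys. Rev. D **73**, 045009 (2006); J. M. Romero and J. D. Vergara, hep-th/0602058; C. Chatterjee and S. Gangopadhyay, arXiv:0806.0758.

[8] M. Rosenbaum, J. D. Vergara and L. R. Juárez, "Noncommutativity from canonical and noncanonical structures," hep-th/0610150.

[9] A. J. Hanson, T. Regge and C. Teitelboim, *Constrained Hamiltonian Systems* (Accademia Nazionale dei Lincei, Rome, 1976).

[10] S. Majid and H. Ruegg, Phys. Lett. B **334**, 348 (1994).

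[11] F. Lizzi and P. Vitale, "Time discretization from noncommutativity," arXiv:2101.06633.
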